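\documentclass[aps,numerical,reprint,prl]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Quantum limits to the duality of current and voltage fluctuations in conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a classical conductor the variances of the short-circuit current and of the
open-circuit voltage are proportional, the coefficient being the squared plasma
conductance. We determine what replaces this duality for any linear passive
conductor at any temperature. For given kinetic inductance and capacitance, the
set of all possible pairs of variances is found exactly, and each of its interior
points is shown to occur for every value of the dc resistance. The lower boundary
is reached by conductors with at most two resonances. It is obtained in closed
form for $K_BT\ge 0.113\,\hbar\omega_p$, with $\omega_p$ the plasma frequency,
and at $T=0$, where it consists of a Lorentz branch and a Drude--Lorentz branch.
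The zero-temperature curve yields a reciprocity inequality valid at all
temperatures. In particular, we prove that the two variances, expressed as
energies, cannot both lie below the mean energy of a quantum oscillator of
frequency $0.786\,\omega_p$. The same curve gives a lower bound on the
long-wavelength structure factor of a solid that requires no energy gap.
\end{abstract}

\maketitle

{\it Introduction} -
The equilibrium noise of a conductor can be observed as a current $I$ through a
short circuit or as a voltage $V$ across the open terminals
\cite{johnson28,nyquist28}. For a resistance $R$ in series with a kinetic
inductance ${\cal L}$, the two being shunted by a capacitance ${\cal C}$,
Reggiani, Alfinito and Kuhn \cite{rak16} showed that the variances obey the dual
property
\begin{equation}
\overline{I^2}=G_p^2\,\overline{V^2} \quad \mbox{and} \quad
\overline{V^2}=R_p^2\,\overline{I^2},
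\label{dual}
\end{equation}
where the plasma conductance and resistance satisfy
\begin{equation}
G_p=1/R_p=\sqrt{{\cal C}/{\cal L}} .
\label{recip}
\end{equation}
These relations rest on the Drude model and on the classical
fluctuation-dissipation theorem (FDT), by which ${\cal L}\overline{I^2}$ and
${\cal C}\overline{V^2}$ both equal the thermal energy $K_BT$. The carriers may
be degenerate, but the noise frequencies must be small compared with
$K_BT/\hbar$. This condition fails in a metal, where the plasma frequency
$\omega_p=({\cal LC})^{-1/2}$ corresponds to several electronvolts.

In this letter we remove both restrictions and find the optimal relation between
$\overline{I^2}$ and $\overline{V^2}$. Much is known about each variance
separately. Both follow from the quantum FDT \cite{callen51}, which was revisited
in the present context in Ref.~\cite{reggiani18} and formulated for general
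multiport networks in Ref.~\cite{parra21}. Each is an average of oscillator
energies, a property known as quantum equipartition \cite{bialas19,ghosh22}. In
solids the difference between the two boundary conditions was stressed by Resta
\cite{resta06}, and sum rules bound the moments of the conductivity and of the
loss function \cite{verma24,onishi24}. The closest results to ours are the bounds
of Onishi and Fu \cite{onishi24} and the moment inequality of Mihara and Puff
\cite{mihara68}. The lower bounds they provide need, respectively, an excitation
threshold and a higher spectral moment. To our knowledge, the joint range of the
two variances has not been determined before.

As in Ref.~\cite{rak16}, the conductor is taken to be linear, so that the same
admittance describes the carriers under both terminations. No model is assumed
for this admittance. Statistics, band structure, interactions, disorder and a
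static magnetic field enter only through it, and it may depend on temperature.
The variances are the equal-time expectation values of $I^2$ and $V^2$, and thus
include the zero-point contribution.

{\it Theory} -
Let $Y(s)$ be the admittance of the carriers, with $s$ the Laplace variable.
Passivity means that $Y$ is a positive-real function. We assume that $sY(s)$ has
a finite positive limit $1/{\cal L}$ for $s\to+\infty$, which defines the kinetic
inductance. The open-circuit impedance $Z=1/(s{\cal C}+Y)$ is also positive-real,
and $sZ\to1/{\cal C}$. By the integral representation of such functions
\cite{cauer32}, there are unique probability measures $\mu$ and $\nu$ on
$[0,\infty)$ with
\begin{equation}
{\cal L}Y(s)=\int\frac{s\,d\mu(\omega)}{s^2+\omega^2}, \quad
{\cal C}Z(s)=\int\frac{s\,d\nu(\omega)}{s^2+\omega^2}.
\label{cauer}
\end{equation}
Their densities, where they exist, are $(2{\cal L}/\pi)\,{\rm Re}\,Y(-i\omega)$
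and $(2{\cal C}/\pi)\,{\rm Re}\,Z(-i\omega)$. Conversely, every $\mu$ describes a
passive system, namely a parallel connection of lossless series resonators. We
write $\delta_\omega$ for a unit mass at $\omega$. It represents a Lorentz
oscillator if $\omega>0$ and ballistic carriers if $\omega=0$.

From now on frequencies are measured in units of $\omega_p$, and we set
\begin{equation}
u=\frac{2{\cal L}\overline{I^2}}{\hbar\omega_p},\quad
v=\frac{2{\cal C}\overline{V^2}}{\hbar\omega_p},\quad
\theta=\frac{2K_BT}{\hbar\omega_p}.
\label{uv}
\end{equation}
Equation~(\ref{dual}) then reads $u=v$. The quantum FDT \cite{callen51} gives
\begin{equation}
u=\int E\,d\mu,\quad v=\int E\,d\nu,\quad
E(\omega)=\omega\coth\frac{\omega}{\theta},
\label{fdt}
\end{equation}
with $E(\omega)=\omega$ at $\theta=0$. A mass at zero frequency contributes
$E(0)=\theta$, as it does in the limit of weak damping. Such masses are absent
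when the dc resistance is finite and nonzero. We assume $u<\infty$. This excludes
the strict Drude model, whose current variance diverges logarithmically, but not
a Drude model with a cutoff. Since $E$ is increasing, we can also describe the
variances by effective frequencies $\omega_I$ and $\omega_V$, defined through
\begin{equation}
u=E(\omega_I),\qquad v=E(\omega_V).
\label{eff}
\end{equation}

It is convenient to use Matsubara series, as is customary for the damped
oscillator \cite{grabert84}. With $z_n=(\pi n\theta)^2$, let
\begin{equation}
{\cal M}[f]=2\theta\sum_{n\ge1}f(z_n),\quad
\chi(x)={\cal M}\left[\frac1{z+x}\right].
\label{mats}
\end{equation}
At $\theta=0$ we put ${\cal M}[f]=(2/\pi)\int_0^\infty f(\xi^2)\,d\xi$, and every
$z>0$ counts as a Matsubara point. The partial-fraction expansion of the
hyperbolic cotangent reads $E(\omega)=\theta+\omega^2\chi(\omega^2)$. Defining
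\begin{equation}
h(z)=\int\frac{d\mu(\omega)}{z+\omega^2},
\label{h}
\end{equation}
Eq.~(\ref{cauer}) gives $\int\omega^2d\mu/(z+\omega^2)=1-zh$ and
$\int\omega^2d\nu/(z+\omega^2)=h/(1+h)$. Therefore
\begin{equation}
u=\theta+{\cal M}[1-zh],\quad
v=\theta+{\cal M}\left[\frac{h}{1+h}\right].
\label{series}
\end{equation}
Because $0<h\le1/z$, we have $u\ge\theta$ and $\theta<v\le E(1)$, with equality
only for $\mu=\delta_0$. These separate bounds are known, the last one being a
case of the Falk--Bruch inequality \cite{falk69}.

To link the two variances we minimize $v$ over the set ${\cal K}_U$ of measures
with $u\le U$, where $U>\theta$. This set is convex. It is weakly compact, since
$E$ is continuous and $E(\omega)\ge\omega$. By Eq.~(\ref{series}), $v$ is concave
in $\mu$. It is also weakly continuous, because $h(z)$ is so for each $z>0$ and
$h/(1+h)\le1/(z+1)$. Bauer's principle \cite{bauer58} states that a continuous
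concave function on a compact convex set attains its minimum at an extreme point.

An extreme point of ${\cal K}_U$ is concentrated on at most two frequencies, by a
standard argument of moment theory \cite{karlin66}. Indeed, suppose that the
half-line splits into three sets of positive measure. Some nonzero linear
combination $\Delta$ of the three restrictions of $\mu$ then satisfies
$\int d\Delta=\int E\,d\Delta=0$, and $\mu\pm\eta\Delta$ both belong to
${\cal K}_U$ for small $\eta$. Furthermore, the shift
$\omega^2\to\omega^2+\eta$ raises $u$ continuously and strictly lowers $v$. Hence
every minimizer has $u=U$, and the minimum $F_\theta(U)$ is strictly decreasing
in $U$.

For a single resonance, $\mu=\delta_\omega$, Eq.~(\ref{series}) gives
$u=E(\omega)$ and $v=v_1(\omega)$, where
\begin{equation}
v_1(\omega)=\theta+\chi(1+\omega^2).
\label{v1}
\end{equation}
For $\mu=(1-p)\delta_{\omega_1}+p\,\delta_{\omega_2}$ with
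$\omega_1<\omega_I<\omega_2$, the value of $u$ fixes
$p=[u-E(\omega_1)]/[E(\omega_2)-E(\omega_1)]$. With
$c=p\,\omega_1^2+(1-p)\,\omega_2^2$ we find
\begin{equation}
\frac{h}{1+h}=\frac{z+c}{(z+\Omega_1^2)(z+\Omega_2^2)},
\end{equation}
where the open-circuit resonances $\Omega_1<\Omega_2$ are determined by
\begin{equation}
\Omega_1^2+\Omega_2^2=\omega_1^2+\omega_2^2+1,\quad
\Omega_1^2\Omega_2^2=\omega_1^2\omega_2^2+c .
\label{Omega}
\end{equation}
Partial fractions then give $v=v_2(\omega_1,\omega_2)$, with
\begin{equation}
v_2=\theta+\frac{(c-\Omega_1^2)\chi(\Omega_1^2)+(\Omega_2^2-c)\chi(\Omega_2^2)}
{\Omega_2^2-\Omega_1^2}.
\label{v2}
\end{equation}
If $\omega_1$ or $\omega_2$ equals $\omega_I$, we read $v_2$ as $v_1(\omega_I)$.
The smallest voltage variance compatible with a given current variance is thus
\begin{equation}
F_\theta(u)=\min_{0\le\omega_1\le\omega_I\le\omega_2}v_2(\omega_1,\omega_2).
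\label{F}
\end{equation}

For the opposite extreme take $\omega_1=0$ and $\omega_2\to\infty$ at fixed $u$.
Then $p\to0$, the measure tends weakly to $\delta_0$, and $v\to E(1)$. Mixtures
of these measures with the minimizer have the same $u$ and, by continuity, give
all intermediate values of $v$. We conclude that, besides the ballistic point
$(u,v)=(\theta,E(1))$, the pairs realized by passive conductors are exactly those
with
\begin{equation}
u>\theta \quad\mbox{and}\quad F_\theta(u)\le v<E(1).
\label{region}
\end{equation}

Prescribing the dc resistance $R$, with $0<R<\infty$, removes no interior point
of this region. To see this, let $F_\theta(u)<v<E(1)$. Choose measures $\mu_-$
and $\mu_+$, each with at most two resonances and with the given $u$, whose
voltage variances lie below and above $v$. Replace each resonance by a narrow
continuous line that does not touch the origin. Add a narrow continuous component
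whose density at the origin is $2{\cal L}\omega_p/(\pi R)$, and normalize by
reducing the weight of the lines. Finally, rescale the frequencies of the lines
to restore $u$. Since $u>\theta$, this is possible with a factor that tends to
one as the widths vanish. The new measures converge weakly to $\mu_\pm$, so for
small widths their voltage variances still enclose $v$. A suitable mixture has
the required $u$, $v$ and $R$.

Equations (\ref{F}) and (\ref{region}) are the quantum form of the dual property.
Since every pair they allow is realized, no stronger relation between the two
variances holds in terms of ${\cal L}$, ${\cal C}$ and $T$.

We now carry out the minimization, starting with a single-crossing comparison of
the kind familiar from Ref.~\cite{karlin66}. For two conductors, the second
marked by a tilde, set
\begin{equation}
d=z(h-\tilde h),\qquad r=z(1+h)(1+\tilde h).
\end{equation}
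Equation~(\ref{series}) gives $\tilde u-u={\cal M}[d]$ and
$v-\tilde v={\cal M}[d/r]$. Suppose that $u\le\tilde u$ and that, for all
Matsubara points $z$ and $z'$,
\begin{equation}
d(z)>0>d(z') \quad\Longrightarrow\quad r(z)\le r(z').
\label{cross}
\end{equation}
Then $v\ge\tilde v$. Indeed, if $d$ takes both signs, there is a number $r_*>0$
separating the two sets of values of $r$. Hence $d/r\ge d/r_*$ at every point,
and $v-\tilde v\ge(\tilde u-u)/r_*\ge0$. If $d\ge0$ throughout, the claim is
immediate. If $d\le0$ throughout, ${\cal M}[d]\ge0$ forces $d=0$.

We apply this comparison to $\tilde\mu=\delta_{\omega_0}$, where
\begin{equation}
\omega_0^2=\max\left\{\omega_I^2,\ \frac{1-4\pi^4\theta^4}{3}\right\},
\label{omega0}
\end{equation}
so that $u\le\tilde u$. The Cauchy--Schwarz inequality gives $-dh/dz\ge h^2$,
which shows that $1/h-z$ is nondecreasing. As $1/\tilde h-z=\omega_0^2$ is
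constant, $d(z)>0>d(z')$ implies $z<z'$, and $h=\tilde h$ at some intermediate
point $z_*$. The function $g=zh$ is nondecreasing as well. Thus
$g(z)\le g_*\le g(z')$, where
\begin{equation}
g_*=\frac{z_*}{z_*+\omega_0^2}\le1-\frac{\omega_0^2}{W},\quad W=z'+\omega_0^2 .
\end{equation}
Writing $r=(z+g)[1+1/(z+\omega_0^2)]$ and replacing $g$ by $g_*$ at both points,
we obtain
\begin{equation}
r(z')-r(z)\ge(z'-z)\left[1-\frac{g_*-\omega_0^2}{(z+\omega_0^2)W}\right].
\end{equation}
Distinct Matsubara points satisfy $zz'\ge4\pi^4\theta^4$, and $W+1/W\ge2$. The
bracket is therefore nonnegative, because
\begin{eqnarray}
&&(z+\omega_0^2)W+\omega_0^2-g_* \nonumber\\
&&\qquad\ge zz'+\omega_0^2\,(W+1+1/W)-1 \nonumber\\
&&\qquad\ge 4\pi^4\theta^4+3\omega_0^2-1\ \ge\ 0 .
\end{eqnarray}
This proves Eq.~(\ref{cross}), so every conductor satisfies
\begin{equation}
v\ge\theta+\frac{E\big(\sqrt{1+\omega_0^2}\,\big)-\theta}{1+\omega_0^2}
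=v_1(\omega_0).
\label{lorentz}
\end{equation}
When $\omega_0=\omega_I$ the bound is attained by a Lorentz oscillator. Hence
\begin{equation}
F_\theta(u)=v_1(\omega_I)\quad\mbox{if}\quad 3\omega_I^2+4\pi^4\theta^4\ge1 .
\label{closed}
\end{equation}
This covers $\omega_I\ge1/\sqrt3$ at every temperature, and the whole boundary
for $K_BT\ge\hbar\omega_p/(2\sqrt2\,\pi)\simeq0.113\,\hbar\omega_p$.

In the latter temperature range, $2\pi^2\theta^2\ge1$, the comparison also gives
the upper boundary for conductors that absorb only at frequencies
$\omega\le\Lambda$. For Matsubara points $z=\xi^2<z'=\xi'^2$ we have
$\xi\xi'\ge1$ and
\begin{equation}
\frac{\xi'}{z'+\omega^2}-\frac{\xi}{z+\omega^2}\ge-\frac{\xi'-\xi}{\xi\xi'} .
\end{equation}
Consequently $\xi(1+h)$ is nondecreasing along these points for any conductor,
and so is $r$ for any pair of conductors. Let
$\tilde\mu=(1-p)\delta_0+p\,\delta_\Lambda$ have $\tilde u=u$. The function
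\begin{equation}
-(z+\Lambda^2)\,d=\int\omega^2\,\frac{z+\Lambda^2}{z+\omega^2}\,d\mu-p\Lambda^2
\end{equation}
is nonincreasing in $z$. Equation~(\ref{cross}) therefore holds with the two
conductors interchanged, and we arrive at
\begin{equation}
v_1(\omega_I)\le v\le v_2(0,\Lambda),
\label{lens}
\end{equation}
with both sides attained.

We turn to $\theta=0$, where $\omega_I=u$ and $\chi(x)=x^{-1/2}$.
Equation~(\ref{v2}) becomes
\begin{equation}
v_2=\frac{1+c/(\Omega_1\Omega_2)}{\Omega_1+\Omega_2}.
\label{v20}
\end{equation}
Introduce the variables
\begin{eqnarray}
S&=&\omega_1+\omega_2,\qquad P=\omega_1\omega_2,\nonumber\\
Q&=&S(S-u),\qquad t=\Omega_1\Omega_2-P .
\end{eqnarray}
The identities $\omega_i^2=S\omega_i-P$ and $p\,\omega_1+(1-p)\omega_2=S-u$ give
$c=Q-P$, while Eq.~(\ref{Omega}) gives $c=t^2+2tP$. It follows that
\begin{equation}
P=\frac{Q-t^2}{1+2t},\qquad (\Omega_1+\Omega_2)^2=S^2+1+2t .
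\end{equation}
Inserting these expressions into Eq.~(\ref{v20}), we find
\begin{equation}
\frac1{v_2}=\frac{A}{B},\quad A=1+\frac{t^2}{Q+t},\quad
B=\frac{1+2t}{\sqrt{S^2+1+2t}}.
\label{AB}
\end{equation}

Fix $u>0$ and $S>u$. The condition $0\le\omega_1\le u\le\omega_2$ is equivalent
to $0\le P\le u(S-u)$, and $t$ is a monotone function of $P$. Now
$A=1+t-Q+Q^2/(Q+t)$ is convex in $t$, whereas
$B=(S^2+1+2t)^{1/2}-S^2(S^2+1+2t)^{-1/2}$ is positive and concave. An inequality
$A\le\lambda B$ that holds at both ends of the interval thus holds throughout, so
$A/B$ is largest at an end point. The end $P=u(S-u)$ is a single resonance, with
$v^{-2}=1+u^2$. At the end $P=0$ we have $t=\sqrt Q$ and
\begin{equation}
v^{-2}=1+\frac{u}{f(S)^2},\quad f(S)=\frac1{\sqrt S}+\sqrt{S-u}.
\label{fS}
\end{equation}
The single resonance is the case $S=u$ of this formula, so it remains to minimize
$f$ over $S\ge u$.

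The derivative of $f$ has the sign of $u-S+S^3$, which is positive near $S=u$ and
for large $S$. For $u\ge2/3^{3/2}$ the minimum is at $S=u$. Otherwise the only
competitor is the root $S=w\in(1/\sqrt3,1)$ of $u=w-w^3$, at which
$f(w)^2=(1+w^2)^2/w$. This is smaller than $f(u)^2=1/u$ precisely when
$(1+w^2)^2(1-w^2)<1$, that is, when
\begin{equation}
w^2>\gamma=(\sqrt5-1)/2 .
\end{equation}
The two candidates tie at $u=\gamma^{1/2}(1-\gamma)=\gamma^{5/2}\simeq0.300$. The
complete zero-temperature boundary is therefore
\begin{equation}
F_0(u)=
\begin{cases}
\dfrac{1+w^2}{\sqrt{1+3w^2}}, & 0\le u\le\gamma^{5/2},\\[3mm]
\dfrac1{\sqrt{1+u^2}}, & u\ge\gamma^{5/2},
\end{cases}
\label{F0}
\end{equation}
where $u=w-w^3$ with $\sqrt\gamma\le w\le1$ on the first branch. That branch is
attained by the Drude--Lorentz conductor $\mu=w^2\delta_0+(1-w^2)\delta_w$, and
the second by $\mu=\delta_u$.

This curve also constrains the noise at positive temperature. Since $E$ is convex
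and increasing in $\omega$, Jensen's inequality gives
$\omega_I\ge\int\omega\,d\mu$ and $\omega_V\ge\int\omega\,d\nu$. The two
integrals are the values of $u$ and $v$ that the same admittance would have at
$\theta=0$. As $F_0$ is decreasing, we obtain
\begin{equation}
\omega_V\ge F_0(\omega_I)\quad\mbox{for all } T\ge0 .
\label{universal}
\end{equation}
Equality is attained at $T=0$ for every $\omega_I$, so no better
temperature-independent lower bound exists. On the first branch
$F_0^{-2}=1+uw/(1+w^2)^2$, and $w/(1+w^2)^2$ decreases from $\gamma^{5/2}$ as $w$
grows from $\sqrt\gamma$. Restoring units, Eq.~(\ref{universal}) thus implies
\begin{equation}
\omega_V^2\left[\omega_p^2+\omega_I\max\{\omega_I,\gamma^{5/2}\omega_p\}\right]
\ge\omega_p^4 .
\label{reciprocity}
\end{equation}
Because $\gamma(1+\gamma)=1$, the frequencies $\omega_I$ and $\omega_V$ cannot
both be smaller than $\sqrt\gamma\,\omega_p\simeq0.786\,\omega_p$. In terms of
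the variances,
\begin{equation}
\max\{{\cal L}\overline{I^2},\,{\cal C}\overline{V^2}\}\ge
\frac{\sqrt\gamma\,\hbar\omega_p}{2}
\coth\frac{\sqrt\gamma\,\hbar\omega_p}{2K_BT}.
\label{minimax}
\end{equation}

Equations (\ref{universal}) and (\ref{reciprocity}) are the quantum counterpart
of the reciprocity relation, and they show when Eq.~(\ref{dual}) can survive.
Returning to reduced units, the difference $F_\theta(u)-u$ is strictly
decreasing. It is nonnegative at $\omega_I=\sqrt\gamma$ by Eq.~(\ref{universal})
and negative at $\omega_I=1$, and Eq.~(\ref{closed}) applies in between. There is
thus a unique $\omega_d\in[\sqrt\gamma,1)$ with $E(\omega_d)=v_1(\omega_d)$. By
Eq.~(\ref{region}), conductors obeying Eq.~(\ref{dual}) exist precisely for
\begin{equation}
E(\omega_d)\le u=v<E(1).
\label{selfdual}
\end{equation}
Finally, the inequalities $\theta\le E(\omega)\le\theta+\omega$ show that
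$u/\theta$ and $v/\theta$ tend to one as $\theta\to\infty$ for any fixed
admittance with $u<\infty$. The result of Ref.~\cite{rak16} is recovered in this
limit.

{\it Conclusions} -
We have determined all values that the short-circuit current variance and the
open-circuit voltage variance of a linear passive conductor can take together.
The classical proportionality is replaced by the region (\ref{region}), whose
lower boundary expresses a trade-off: the voltage noise can be pushed below the
plasmon value $E(1)$ only at a minimum cost in current noise. For a homogeneous
sample with a fixed number $N$ of carriers of mass $m$, ${\cal L}\overline{I^2}$
is $mN$ times the variance of the drift velocity, so the same trade-off applies
to this microscopic noise source. Where the duality does hold,
Eq.~(\ref{selfdual}) shows that for $\hbar\omega_p\gg K_BT$ the common energy is
set by the plasma frequency and not by the temperature.

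The zero-temperature result also applies to bulk solids. Along a principal axis,
with ${\cal C}$ the vacuum capacitance and $\varepsilon$ the dielectric function,
$v=(2/\pi\omega_p)\int_0^\infty{\rm Im}(-1/\varepsilon)\,d\omega$. The sum rule
of Ref.~\cite{onishi24} identifies $\pi\hbar\epsilon_0\omega_pv/e^2$ with the
quantum weight $K$, defined by the small-$q$ behavior $Kq^2/2\pi$ of the static
structure factor. Hence
\begin{equation}
K\ge\frac{\pi\hbar\epsilon_0\omega_p}{e^2}\,
F_0\!\left(\frac{\int_0^\infty\omega\,{\rm Re}\,\sigma\,d\omega}
{\omega_p\int_0^\infty{\rm Re}\,\sigma\,d\omega}\right),
\end{equation}
with $\sigma$ the optical conductivity. No excitation threshold is required, so
metals are included. The single-oscillator value of $K$, computed in
Ref.~\cite{onishi24}, turns out to be the minimum over all spectra when
$u\ge\gamma^{5/2}$. For comparison, the moment inequality of the Mihara--Puff
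type \cite{mihara68} gives $v\ge(1+m_2)^{-1/2}$, with $m_2=\int\omega^2d\mu$,
which may be infinite. Equation~(\ref{F0}) shows that $m_2$ can be replaced by
the smaller quantity $u^2$ for $u\ge\gamma^{5/2}$, and that this replacement is
false for $0<u<\gamma^{5/2}$.

We close with the limits of the analysis. For $\theta>0$ and
$3\omega_I^2+4\pi^4\theta^4<1$ the exact boundary is the two-variable minimum
(\ref{F}), which we have not reduced to closed form. It is nevertheless confined
to a narrow range there. Since $\omega\chi(\omega^2)$ is nondecreasing,
Eq.~(\ref{lorentz}) places $F_\theta-\theta$ between $\sqrt3/2$ and $1$ times
$E(1)-\theta$. We have not considered the carrier-number fluctuations of
Ref.~\cite{rak16}, nor spectra from which the zero-point term is removed, as in
Ref.~\cite{reggiani18}. Conductors whose response depends on the termination,
such as junctions in the Coulomb-blockade regime, fall outside the linear
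description used here.

\end{document}
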